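\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\En{\mathcal E}
\def\bM{\overline{M}}
\def\e{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\title[Codimension and deformations of singular points]{Wronskians, Galois conjugation and the codimension of cuspidal singular points under deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

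\begin{abstract}
We prove that the codimension of a cuspidal singular point of a plane curve is semicontinuous under $\delta$--constant deformations, up to an explicit factor and an error depending only on the multiplicity. In particular, if a $(p;q)$ singularity deforms in this way to a $(2;2k+1)$ singularity, then $k\le\frac52q+O(p^2\log p)$, whereas the spectrum allows about $pq/4$. For prime multiplicity the factor is one, and we determine up to a bounded error which collections of cusps can appear. The obstruction is not detected by positively self--intersecting concordances. The same method shows that an entropy of the Puiseux roots is semicontinuous, up to a bounded error, for arbitrary reduced plane curve singularities.
\end{abstract}
\maketitle

\section{Cuspidal singular points and their weights}\label{sec:first}

\subsection{Introduction}
Let $z$ be a cuspidal (that is, unibranched) singular point of a plane curve, with characteristic sequence $(n;\beta_1,\ldots,\beta_h)$. Put $e_0=n$ and $e_i=\gcd(e_{i-1},\beta_i)$. The \emph{weight} of $z$ is
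\begin{equation}\label{eq:weight}
W(z)=\sum_{i=1}^h\beta_i\left(\frac1{e_i}-\frac1{e_{i-1}}\right).
\end{equation}
It differs by less than $n$ from Orevkov's number $\bM(z)$, the codimension of the topological type of $z$ in the space of parametrized curves. The singularity $(p;q)$ has weight $(1-1/p)q$, while its Milnor number is about $pq$.

A $\delta$--constant deformation of $z$ is a deformation of its parametrization. A count of parameters therefore suggests that $\bM$ cannot increase in such a deformation; see \cite{Or,Bo1,Bo2} for this conjecture. Its simplest case is called the Christopher--Lynch problem in \cite[Section 3.1]{BL}. It asks for the largest $k$ such that a $(p;q)$ singularity deforms to $(2;2k+1)$, and the count of parameters predicts $k\le p+q-\lfloor q/p\rfloor-3$; compare \cite{CL}.

The known obstructions are of a different order of magnitude. Borodzik and Livingston \cite{BL} point out that the Milnor number and the semigroup give about $pq/2$, and the spectrum about $pq/4$. Borodzik \cite{Bo1} proved a version of the conjecture whose error term is twice the number of double points, which is again of order $pq$. Our main result replaces the number of double points by a function of the multiplicity.

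\begin{theorem*}[Semicontinuity of the weight, Theorem~\ref{thm:main}]
Let $z_0$ be a cuspidal singular point of multiplicity $n$ with $h$ characteristic exponents. If the nearby fibers of a $\delta$--constant deformation of $z_0$ contain cuspidal singular points $z_1,\ldots,z_m$, then
\[\sum_{j=1}^m W(z_j)\le \Omega(z_0)+12hn^2\log_2(2n).\]
Here $\Omega$ is the topological invariant of Definition~\ref{def:omega}. We always have $\Omega\le 3hW$. If $n$ is a prime power, then $\Omega\le2W$, and if $n$ is prime, then $\Omega=W$.
\end{theorem*}

The full statement allows deformations of any genus, and points $z_j$ with several branches. The first consequence is a bound whose slope in $q$ does not grow with $p$.

\begin{theorem*}[On the Christopher--Lynch problem, Corollary~\ref{cor:CL}]
If a $(p;q)$ singularity has a $\delta$--constant deformation to $(2;2k+1)$, then $k<\frac52q+12p^2\log_2(2p)$.
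\end{theorem*}

For prime multiplicity the obstruction is complete, up to its error term.

\begin{theorem*}[Adjacency in prime multiplicity, Theorem~\ref{thm:prime}]
Let $p$ be prime, and let $z_1,\ldots,z_m$ be cuspidal types of multiplicities $n_j$. If they appear together in a $\delta$--constant deformation of some $(p;q)$ singularity, then
\[\sum(n_j-1)\le p-1\quad\text{and}\quad \sum W(z_j)\le\left(1-\tfrac1p\right)q+4p^2\log_2(2p).\]
Conversely, they do appear if $\sum(n_j-1)\le p-1$ and $\sum W(z_j)<(1-\frac1p)q-\binom{p-1}2$.
\end{theorem*}

The dependence on the arithmetic of $n$ is real. In multiplicity four the weight can grow by the factor $\Omega/W=4/3$, so the conjecture is false for sums over several cusps (Example~\ref{ex:four}). It follows that $\delta$--constant adjacency of topological types is not transitive. It also follows that the topological counterpart of a $\delta$--constant deformation introduced in \cite{BL}, the positively self--intersecting concordance, can exist when no deformation does (Theorem~\ref{thm:conc}).

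If the central fiber has several branches, the weight can grow by an unbounded factor. We then use an entropy $\En(z)$ of the Puiseux roots, defined in Section~\ref{sec:contact}. For a cusp it equals $\sum\beta_i\log_2(e_{i-1}/e_i)$.

\begin{theorem*}[Semicontinuity of the entropy, Theorem~\ref{thm:entropy}]
Let $z_0$ be any reduced plane curve singularity of multiplicity $n$. If the nearby fibers of a deformation of $z_0$ have genus $g$ and contain singular points $z_1,\ldots,z_m$, then
\[\sum_{j=1}^m\En(z_j)\le\En(z_0)+n^2(n+g+m)\log_2n.\]
\end{theorem*}

\begin{remark}
These results do not settle the exact inequality predicted in the Christopher--Lynch problem. Our bound improves on the spectrum only when $q$ is large compared with $p\log p$. For composite $p$ we determine the slope in $q$ only up to a bounded factor.
\end{remark}

The idea of the proof is as follows. For a curve parametrized by polynomials of given degrees, orders of contact are bounded by the classical count of zeros of the Wronskian of the roots $y_i(x)$. This fails for a general deformation. There is no bound on the degrees, and the Wronskian may vanish identically on the central fiber; for instance, the roots of $y^p=x^q$ are all proportional. We apply the Wronskian instead on each component of a tree of rational curves, as in the theory of limit linear series \cite{EH}. The outcome is a list of inequalities for filtered local systems, in the sense of Simpson \cite{Si}. These inequalities are preserved when an automorphism of $\C$ is applied to the linear relations among the roots, although no curve need correspond to the result. By a theorem of Faltings and W\"ustholz \cite{FW} they are also preserved by tensor products. The two operations together supply the directions missing from the central fiber.

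The entropy theorem uses the discrete Brascamp--Lieb inequality of \cite{CDKSY} in place of these operations. The idea of feeding Wronskian estimates into that inequality comes from the work of Brakensiek, Chen, Dhar and Zhang \cite{BCDZ} on polynomial codes. For sufficient conditions for $\delta$--constant adjacency obtained by other methods, see \cite{FPP}.

The rest of Section~\ref{sec:first} introduces the invariants and the linear algebra. Section~\ref{sec:systems} constructs the filtered local systems and proves the two semicontinuity theorems. Section~\ref{sec:examples} contains the applications and the comparison with concordance.

\subsection{Contact orders, weight and entropy}\label{sec:contact}
We refer to \cite{Wa} for Puiseux expansions. Let $z$ be a reduced plane curve singularity of multiplicity $n$. Choose coordinates centered at $z$ such that the line $x=0$ is not tangent to the curve, and let $y_1,\ldots,y_n$ be the Puiseux roots. For $t\ge0$ the relation $\ord_x(y_i-y_j)>t$ defines a partition $\mathcal P_t$ of the roots. We set
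\[W(z)=\int_0^\infty\sum_{B\in\mathcal P_t}(|B|-1)\,dt,\qquad
\En(z)=\int_0^\infty\sum_{B\in\mathcal P_t}|B|\log_2|B|\,dt.\]
These numbers depend only on the topological type of $z$.

Suppose now that $z$ is cuspidal, and put $\beta_0=0$. For $\beta_i\le nt<\beta_{i+1}$ the blocks of $\mathcal P_t$ have $e_i$ elements, which gives \eqref{eq:weight}. For an integer $f$ not divisible by $n$, let $i(f)$ be the least $i$ such that $e_i$ divides $f$. Then
\begin{equation}\label{eq:levels}
W(z)=\frac1n\sum_{f=1}^{n-1}\beta_{i(f)}.
\end{equation}
The curve $(\tau^n,\sum c_b\tau^b)$ has the type of $z$ exactly when $c_b=0$ for $0<b<\beta_{i(b)}$, $n\nmid b$, and all $c_{\beta_i}$ are nonzero. The number $\bM(z)$ is $n-2$ plus the number of these equations; see \cite[Section 3]{Bo1}. Thus $\bM=n-2+\sum(\beta_i/e_i-\lceil\beta_i/e_{i-1}\rceil)$. As $h\le n-1$, we get
\begin{equation}\label{eq:MW}
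W(z)-1<\bM(z)<W(z)+n-2.
\end{equation}

\begin{definition}\label{def:omega}
A \emph{representation} of a residue $f$ modulo $n$ is a congruence
\[f\equiv\rho_1\beta_{i_1}+\ldots+\rho_l\beta_{i_l}\pmod n,\qquad \gcd(\rho_k,n)=1.\]
Its \emph{length} is $l$ and its \emph{cost} is $\beta_{i_1}+\ldots+\beta_{i_l}$. Let $\kappa(f)$ be the least cost, and put
\[\Omega(z)=\frac1n\sum_{f=1}^{n-1}\kappa(f).\]
We write $\lambda(z)$ for the greatest length of a representation of least cost.
\end{definition}

\begin{lemma}\label{lem:omega}
\begin{enumerate}
\item[(a)] We have $\lambda\le3h$ and $W\le\Omega\le3hW$.
\item[(b)] If $n$ is a prime power, then $\Omega\le2W$. If $n$ is prime, then $\Omega=W$ and $\lambda=1$.
\item[(c)] For the singularity $(p;q)$ we have $\Omega=c(p)q$, where
\[c(p)=2-\frac{2+\varphi(p)}p\ \text{ for odd $p$},\qquad c(p)=\frac52-\frac{2+2\varphi(p)}p\ \text{ for even $p$},\]
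and $\varphi$ is Euler's function.
\end{enumerate}
\end{lemma}
\begin{proof}
The residues $\rho\beta_i$ are the generators of the subgroup generated by $\beta_i$. By the Chinese remainder theorem, the sums of two generators of a cyclic group fill the group if its order is odd, and fill the subgroup of index two if its order is even. Three generators therefore always suffice. This proves (c), and shows that a representation of least cost uses each $\beta_i$ at most three times.

A residue with $i(f)=i$ lies in the subgroup generated by $\beta_1,\ldots,\beta_i$, but not in the one generated by $\beta_1,\ldots,\beta_{i-1}$. Hence $\beta_i\le\kappa(f)\le3h\beta_i$, and (a) follows from \eqref{eq:levels}. If $n$ is a prime power, then $\beta_i$ alone generates that subgroup, and each of its elements is a generator or a sum of two generators. If $n$ is prime, each nonzero residue is a generator. This gives (b).
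\end{proof}

\subsection{Deformations}\label{sec:deform}
A \emph{deformation} of a reduced singularity $z_0$ of multiplicity $n$ is a family $F(x,y,s)=0$, holomorphic near the origin, which defines $z_0$ at $s=0$. A \emph{nearby fiber} is the fiber over a sufficiently small $s\ne0$. The \emph{genus} $g$ of the deformation is the sum of the genera of the components of the normalization of a nearby fiber. For cuspidal $z_0$, the deformation is \emph{$\delta$--constant} if $g=0$; see \cite[Section 1.5]{BL}.

Fix singular points $z_1,\ldots,z_m$ of a nearby fiber, where $m\ge1$. They need not be all of its singular points. After replacing $s$ by a root of $s$, we may assume that they depend holomorphically on $s$. Choose linear coordinates in which the vertical direction is not tangent at any of $z_0,\ldots,z_m$. By the Weierstrass theorem we may take $F$ monic of degree $n$ in $y$, with $x$ in a small disk $D$. A translation of $y$ by a function of $(x,s)$ gives $y_1+\ldots+y_n=0$ and does not change contact orders.

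The normalization of a nearby fiber is an $n$--sheeted cover of $D$. By the Riemann--Hurwitz formula its total ramification $R$ satisfies
\begin{equation}\label{eq:RH}
R\le2n-2+2g,\qquad\text{and}\qquad R=n-1+2g\ \text{ if $z_0$ is cuspidal.}
\end{equation}
Let $\A\subset D$ consist of the branch values of this cover and the values $x(z_j)$. We call these the \emph{marked values}. Taking a further root of $s$, we may assume that they are holomorphic functions $a(s)$ with $a(0)=0$. Other singular points of the fiber are not marked unless they cause branching. Away from $s=0$ and the marked values, the roots are locally holomorphic in $(x,s)$.

For $a\in\A$, let $\nu_a$ be the number of roots at $a$ which lie on a ramified branch or pass through one of the $z_j$. If $\sigma$ is the total number of smooth branches at $z_1,\ldots,z_m$, then
\begin{equation}\label{eq:nu}
\sum_{a\in\A}\nu_a\le2R+\sigma.
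\end{equation}

\subsection{Some linear algebra}\label{sec:linear}
All vector spaces are complex and finite dimensional. A \emph{filtration} of $V$ is a function $w$ from $V\setminus\{0\}$ to $\Q$, or to lexicographically ordered $\Q^2$, such that the sets $V^{\ge\alpha}=\{w\ge\alpha\}$ are subspaces. Here $w(0)=\infty$. We put $\gr^\alpha V=V^{\ge\alpha}/V^{>\alpha}$.

A basis $(b_k)$ is \emph{adapted} if $w(\sum c_kb_k)=\min\{w(b_k):c_k\ne0\}$. Any two filtrations have a common adapted basis, and an adapted basis of a subspace extends to one of $V$. Direct sums are filtered by taking the union of adapted bases. Tensor products are filtered by declaring the product of adapted bases to be adapted, with $w(b\otimes b')=w(b)+w(b')$.

For $U\subset V$, let $\deg(U,w)$ be the sum of the values of $w$ on an adapted basis of $U$. The degree is additive with respect to subspaces and quotients, and
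\[\deg(U+U',w)+\deg(U\cap U',w)\ge\deg(U,w)+\deg(U',w).\]
There is a parallel notion for a random vector $X\in V$ with finitely many values. With $H$ denoting Shannon entropy in base two, we put
\[\deg(X,w)=\sum_\alpha\alpha\left(H(X\bmod V^{>\alpha})-H(X\bmod V^{\ge\alpha})\right).\]

Let a finite group $G$ act on $V$, and let $o_1,\ldots,o_r$ be $\Q$--valued filtrations, not necessarily invariant. We say that $V$ has \emph{slope at most $c$} if $\sum_j\deg(U,o_j)\le c\dim U$ for every $G$--invariant subspace $U$.

\begin{proposition}\label{prop:linear}
\begin{enumerate}
\item[(a)] If $V_1$ and $V_2$ have slope at most $0$, for the same $G$ and $r$, then so do $V_1\oplus V_2$ and $V_1\otimes V_2$.
\item[(b)] If $V$ has slope at most $c$, then every $X$ as above satisfies
\[\frac1{|G|}\sum_{\theta\in G}\sum_j\deg(X,\theta o_j)\le cH(X).\]
\end{enumerate}
\end{proposition}
\begin{proof}
Replace the filtrations by the family of all $\theta o_j/|G|$. By the inequality for $U+U'$, the sum of all subspaces maximizing the ratio of total degree to dimension is again maximizing. It is $G$--invariant. So the slope bound holds for all subspaces, and we may assume that $G$ is trivial.

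(a) The degree of $U\subset V_1\oplus V_2$ is at most the degree of $U\cap V_1$ plus the degree of the projection of $U$ to $V_2$. For the tensor product we use the theorem of Faltings and W\"ustholz \cite[Section 4]{FW}; see also \cite{An}. It states that, in characteristic zero, a tensor product of semistable spaces with finitely many filtrations is semistable. Equivalently, the maximum over subspaces of the ratio of total degree to dimension is additive under tensor products.

(b) This is the discrete Brascamp--Lieb inequality. We recall the argument of \cite{CDKSY,BCDZ}, because we need it over $\C$. If a filtration $o$ takes the values $\alpha_1<\ldots<\alpha_l$, and $\pi_k$ is the projection to $V/V^{>\alpha_k}$, then
\begin{equation}\label{eq:abel}
\deg(X,o)=\alpha_lH(X)-\sum_{k<l}(\alpha_{k+1}-\alpha_k)H(\pi_kX).
\end{equation}
The same formula holds for subspaces, with dimensions in place of entropies. So it suffices to prove the following. Let $\pi_k$ be linear maps on $V\neq0$ and let $t_k\ge0$. If $\dim U\le\sum t_k\dim\pi_kU$ for all $U$, then $H(X)\le\sum t_kH(\pi_kX)$.

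We use induction on $\dim V$. The admissible $t$ form a polyhedron in the positive orthant, and we may assume that $t$ is one of its vertices. Suppose that equality holds for some $0\ne U\ne V$. Then the hypothesis holds for $U$, and for $V/U$ with the maps to $\pi_kV/\pi_kU$. Write $\bar X=X\bmod U$. The chain rule and the inductive assumption give
\[H(X)=H(\bar X)+H(X\mid\bar X)\le\sum t_k\left(H(\pi_kX\bmod\pi_kU)+H(\pi_kX\mid\bar X)\right),\]
and each bracket is at most $H(\pi_kX)$. If there is no such $U$, then only one $t_k$ is nonzero, because $t$ is a vertex. In that case $\pi_k$ is injective and $t_k\ge1$.
\end{proof}

\section{Filtered local systems and deformations}\label{sec:systems}

\subsection{The tree of a deformation}\label{sec:tree}
We keep the notation of Section~\ref{sec:deform}. Choose $K\ge1$ such that the marked values are pairwise distinct modulo $s^{K+1}$. For $1\le k\le K$, a \emph{vertex of depth $k$} is a congruence class of marked values modulo $s^k$. If $\bar a(s)$ is the polynomial of degree less than $k$ representing the class, we identify the vertex with the projective line $E$ with coordinate
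\[u=(x-\bar a(s))/s^k.\]
These lines are the exceptional curves of an iterated blow-up of the $(x,s)$--plane.

The \emph{punctures} of $E$ are $u=\infty$ and the limits, as $s\to0$, of the $u$--coordinates of the marked values in the class. If $k<K$, a finite puncture determines a vertex of depth $k+1$, its \emph{child}. If $k=K$, it determines a single marked value. We add a vertex $E_0$ of depth zero. It is the disk $D$ with coordinate $u=x$ and one puncture $P_0=0$, whose child is the unique vertex of depth one.

Fix a small $\e>0$, and then a small positive $s$. Remove from $E$ the disks of radius $\e$ about its punctures, using the coordinate $1/u$ at infinity. The formula $x=\bar a(s)+s^ku$ identifies the rest with a domain $E^\circ\subset D\setminus\A$. It identifies the disk about a finite puncture $P$ with a disk $D_P\subset D$. The domain of the child of $P$ lies in $D_P$, and an annulus without marked values joins it to $\partial D_P$. Put
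\[\nu_P=\sum_{a\in \A\cap D_P}\nu_a,\qquad T_P=\sum_{x(z_j)\in D_P}W(z_j).\]
On each vertex choose one finite puncture with the largest $\nu_P$. The other finite punctures are called \emph{light}.

A root over a point of $\partial D_P$ is \emph{inactive} if it is single valued over $D_P$ and meets none of the $z_j$ there. Otherwise it is \emph{active}. There are at most $\nu_P$ active roots. Indeed, a component of degree $d\ge2$ of the cover over $D_P$ has total ramification at least $d-1$, so the indices of its ramification points add up to at least $d$.

\subsection{Filtered systems}
Let $M$ be the permutation local system on $D\setminus\A$. Its stalks have a basis $\epsilon_1,\ldots,\epsilon_n$ indexed by the roots. Consider a local system $V$ on $D\setminus\A$ with finite monodromy, a morphism $\phi\colon M\to V$, and the following locally constant $\Q$--valued filtrations:
\begin{itemize}
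\item for each vertex $E$, a filtration $w_E$ of $V$ over $E^\circ$, with graded pieces $\gr_E^\alpha V$;
\item for each puncture $P$ of $E$, two filtrations $o_P$ and $o'_P$ of each $\gr_E^\alpha V$ over the circle about $P$, which are equal unless $P$ is light;
\item for each marked value $a$, a filtration $w_a$ of $V$ over a punctured disk about $a$.
\end{itemize}
For $0\ne v\in V$ we write $o_P(v)$ for the value on the leading class of $v$ in $\gr_EV$. Then $(w_E,o_P)$ is a lexicographic filtration of $V$. We write $\deg(U,o_P)$ for the second component of its degree on $U$, that is, for $\sum_\alpha\deg(\gr_E^\alpha U,o_P)$. The same conventions apply to $o'_P$. Filtrations on the two sides of an annulus are compared by parallel transport.

\begin{definition}
Let $L\ge0$. These data form an \emph{$L$--system} if the following hold.
\begin{enumerate}
\item[(S1)] If $P\in E$ has the child $E'$, whose puncture at infinity is $P'$, then $w_E+o_P\ge w_{E'}$ and $w_{E'}+o_{P'}\ge w_E$. If $P$ lies on a vertex of depth $K$ and determines the marked value $a$, then $o_P\ge w_a$.
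\item[(S2)] We have $w_{E_0}\ge0$, $w_a\ge0$ and $w_a(\phi(\epsilon_i-\epsilon_j))\ge\ord_{x-a}(y_i-y_j)$.
\item[(S3)] If $P$ is light, then $o'_P\ge o_P-L$. Moreover $o'_P\ge0$ on the span of the $\phi(\epsilon_i)$ with $y_i$ inactive for $P$.
\item[(S4)] If $E\ne E_0$, each local subsystem $U\subset\gr_E^\alpha V$ satisfies $\sum_{P\in E}\deg(U,o'_P)\le0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:roots}
Let $V$ be the $\C$--span of the roots $y_i$, regarded as germs of functions of $(x,s)$, and let $\phi(\epsilon_i)=y_i$. Then $V$ has the structure of an $(n-2)$--system.
\end{proposition}
\begin{proof}
The roots are bounded and have finite monodromy. So over $E^\circ$ each $v\in V$ is a power series in a root of $s$, with coefficients locally holomorphic in $u$. Let $w_E(v)$ be the least exponent. Then $\gr_E^\alpha V$ is the local system of leading coefficients.

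Let $P$ be the puncture $u=c$, with child $E'$. Put $\xi=u-c$ and $\eta=s/\xi$. Then $\eta$ is the reciprocal of the coordinate on $E'$. Near $\xi=\eta=0$ the roots branch only along $\xi\eta=0$. Hence $v$ is a convergent series in the monomials
\[\xi^i\eta^j=s^j\xi^{i-j}=s^i\eta^{j-i},\qquad i,j\in\tfrac1N\Z_{\ge0},\]
for some $N$. In particular, the leading coefficients on $E$ and $E'$ have Puiseux expansions at $P$ and $P'$. We define $o_P$ and $o_{P'}$ to be their orders in $\xi$ and in $\eta$. Now $w_{E'}(v)$ is the least $i$ that occurs in $v$, while $w_E(v)+o_P(v)$ is some $i$ that occurs. This gives the first inequality in (S1), and the second is symmetric.

If $E$ has depth $K$ and $P$ determines $a$, expand $v$ in fractional powers of $s$ and $\xi=(x-a(s))/s^K$. Let $o_P(v)$ again be the order of the leading coefficient, and let $w_a(v)$ be the least exponent of $\xi$ in the whole series. The rest of (S1), and (S2), are then clear.

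Let $E\ne E_0$ have $r_E$ finite punctures, and let $U\subset\gr_E^\alpha V$ be a local subsystem of rank $\ell$. Since $\sum y_i=0$, we have $\ell\le n-1$. Near a puncture, $U$ has a basis with distinct orders $b_1,\ldots,b_\ell$. The Wronskian of $U$ with respect to $u$ has order $\sum b_k-\binom\ell2$ at a finite puncture, and $\sum b_k+\binom\ell2$ at infinity. A power of the Wronskian is a nonzero rational function with no other poles. Therefore
\begin{equation}\label{eq:wronskian}
\sum_{P\in E}\deg(U,o_P)\le(r_E-1)\binom\ell2.
\end{equation}

Put $L=n-2$. Let $\psi(b)=\max(b-L,0)$ if $b$ is a nonnegative integer, and $\psi(b)=b-L$ otherwise. At a light puncture, decompose $\gr^\alpha_EV$ into eigenspaces of the local monodromy. On each of them the orders are congruent modulo $\Z$, so $\psi\circ o_P$ is a filtration. Let $o'_P$ be the direct sum of these filtrations. Then $o'_P\ge o_P-L$. A combination of inactive roots is holomorphic over $D_P$ for all small positive $s$, so its leading coefficient is holomorphic at $P$. This gives (S3).

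Number the $b_k$ so that the nonnegative integers among them come first, in increasing order. Then $b_k-(k-1)\ge\psi(b_k)$ for all $k$, and hence
\[\deg(U,o'_P)\le\deg(U,o_P)-\binom\ell2.\]
There are $r_E-1$ light punctures, so (S4) follows from \eqref{eq:wronskian}.
\end{proof}

The axioms do not refer to functions, and this lets us build systems that come from no curve. Let $\gamma$ be a field automorphism of $\C$. Acting on coordinates in the basis $\epsilon_i$, it defines a semilinear automorphism of $M$, because the monodromy consists of permutations. For the system $V=M/\ker\phi$ of Proposition~\ref{prop:roots}, define
\[V^\gamma=M/\gamma(\ker\phi),\]
and transport all the filtrations by $\gamma$. The tree and the marked values are left unchanged. The map $\gamma$ fixes each $\epsilon_i$, and it preserves dimensions and the class of local subsystems. So $V^\gamma$ is again an $(n-2)$--system. We also have the \emph{unit system} $\C$, with $\phi(\epsilon_i)=1$ and all filtrations zero. It is a $0$--system.

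\begin{lemma}\label{lem:operations}
Let $V_1$ be an $L_1$--system and $V_2$ an $L_2$--system. Then $V_1\oplus V_2$, with $\phi=(\phi_1,\phi_2)$, is a $\max(L_1,L_2)$--system. Also $V_1\otimes V_2$, with $\phi(\epsilon_i)=\phi_1(\epsilon_i)\otimes\phi_2(\epsilon_i)$, is an $(L_1+L_2)$--system.
\end{lemma}
\begin{proof}
Axiom (S4) follows from Proposition~\ref{prop:linear}(a), with $G$ a finite group through which the monodromy over $E^\circ$ acts. For the direct sum the other axioms are immediate, so consider the tensor product.

For (S1), take bases of $V_1$ and $V_2$ adapted to both $(w_E,o_P)$ and $w_{E'}$. The first inequality holds on each vector of the product basis. Given $v$, let $b$ be a basis vector occurring in $v$ with the least value of $(w_E,o_P)$. Then
\[w_E(v)+o_P(v)=w_E(b)+o_P(b)\ge w_{E'}(b)\ge w_{E'}(v).\]
The other inequalities of (S1), and the first one of (S3), are proved in the same way.

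Axiom (S2) follows from the identity
\[\phi(\epsilon_i-\epsilon_j)=\phi_1(\epsilon_i-\epsilon_j)\otimes\phi_2(\epsilon_i)+\phi_1(\epsilon_j)\otimes\phi_2(\epsilon_i-\epsilon_j).\]
Finally, let $I_k\subset V_k$ be the span of the images of the inactive roots. The corresponding span in $V_1\otimes V_2$ lies in $I_1\otimes I_2$. A product of bases of $I_1$ and $I_2$ adapted to $(w_E,o'_P)$ shows that $o'_P\ge0$ there.
\end{proof}

\subsection{Summing over the tree}

\begin{proposition}\label{prop:sum}
Suppose that $V$ is an $L$--system for which $\phi$ is injective, and regard $M$ as a subsystem of $V$. Put $\nu=\sum_{a\in\A}\nu_a$. Then
\[\deg(M,o_{P_0})\ge\sum_{j=1}^mW(z_j)-2L\nu\log_2\nu.\]
\end{proposition}
\begin{proof}
Let $P$ be a finite puncture of a vertex $E$. Let $U$ be a subspace of a stalk of $M$ on $\partial D_P$ which contains $\epsilon_i$ for all active roots $y_i$. We prove, by descending induction on the depth, that
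\begin{equation}\label{eq:claim}
\deg(U,o_P)\ge T_P-2L\nu_P\log_2\nu_P.
\end{equation}
The proposition is the case $P=P_0$, $U=M$.

The monodromy over $D_P$ changes any vector by a combination of active $\epsilon_i$. So $U$ extends to a local subsystem over $D_P\setminus\A$. A root that is inactive for $P$ is inactive for every $Q$ with $D_Q\subset D_P$. Hence $U$ satisfies the same hypothesis at every such $Q$.

Suppose first that $E$ has depth $K$, and that $P$ determines $a$. By (S1), (S2) and a common adapted basis,
\[\deg(U,o_P)\ge\deg(U,w_a)=\int_0^\infty\dim\{v\in U:w_a(v)>t\}\,dt.\]
By (S2), the space under the integral contains the differences of the $\epsilon_i$ within each block of $\mathcal P_t$, for each $z_j$ over $a$. So the integral is at least $T_P$.

Suppose next that $P$ has a child $E'$. Let $P'=\infty,Q_1,\ldots,Q_r$ be its punctures, with $Q_2,\ldots,Q_r$ light. Summing the inequalities of (S1) over common adapted bases of $U$ gives
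\begin{align*}
\deg(U,w_E)+\deg(U,o_P)&\ge\deg(U,w_{E'}),\\
\deg(U,w_{E'})+\deg(U,o_{P'})&\ge\deg(U,w_E).
\end{align*}
We add these and apply (S4) to the graded pieces of $U$ on $E'$. The result is
\begin{equation}\label{eq:step}
\deg(U,o_P)\ge-\deg(U,o_{P'})\ge\deg(U,o_{Q_1})+\sum_{k\ge2}\deg(U,o'_{Q_k}).
\end{equation}

Let $Q$ be one of the light punctures. Let $I$ be the intersection of $U$ with the span of the $\epsilon_i$ inactive for $Q$. It has codimension at most $\nu_Q$ in $U$. Extend a $w_{E'}$--adapted basis of $I$ to one of $U$, and let $U'$ be spanned by the added vectors and the $\epsilon_i$ active for $Q$. Then
\[\dim U'\le2\nu_Q\qquad\text{and}\qquad\gr_{E'}U=\gr_{E'}U'+\gr_{E'}I.\]
By (S3), the filtration induced by $o'_Q$ on $\gr_{E'}U/\gr_{E'}U'$ is nonnegative. Using (S3) once more, and then \eqref{eq:claim} for $U'$, we obtain
\[\deg(U,o'_Q)\ge\deg(U',o'_Q)\ge\deg(U',o_Q)-2L\nu_Q\ge T_Q-2L\nu_Q\log_2(2\nu_Q).\]
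Since $Q$ is light, $2\nu_Q\le\nu_P$. Substitute this estimate, and \eqref{eq:claim} for $Q_1$, into \eqref{eq:step}. As $\sum T_{Q_k}=T_P$ and $\sum\nu_{Q_k}=\nu_P$, we get \eqref{eq:claim} for $P$.
\end{proof}

\subsection{Semicontinuity of the weight}
It remains to find a system with injective $\phi$ and small degree at $P_0$.

\begin{theorem}[Semicontinuity of the weight]\label{thm:main}
Consider a deformation of genus $g$ of a cuspidal singular point $z_0$ of multiplicity $n$. Let $z_1,\ldots,z_m$ be singular points of a nearby fiber, with $\sigma$ smooth branches in total, and put $\bar\nu=2(n-1+2g)+\sigma$. Then
\[\sum_{j=1}^mW(z_j)\le\Omega(z_0)+2\lambda(z_0)(n-2)\,\bar\nu\log_2\bar\nu.\]
If $g=0$ and all $z_j$ are cuspidal, the last term is at most $12hn^2\log_2(2n)$.
\end{theorem}
\begin{proof}
Let $\zeta=e^{2\pi\sqrt{-1}/n}$. Number the roots over $E_0^\circ$ so that $y_i|_{s=0}=\sum_bc_b\zeta^{ib}x^{b/n}$. The vectors
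\[v_f=\sum_{i=1}^n\zeta^{-fi}\epsilon_i,\qquad f\in\Z/n,\]
are eigenvectors of the monodromy along $\partial D_{P_0}$, with distinct eigenvalues. Write $\mathbf w=(w_{E_0},o_{P_0})$. This filtration is invariant under that monodromy. So in any system the nonzero vectors $\phi(v_f)$ form a $\mathbf w$--adapted basis of $\phi(M)$, and $\phi$ is injective if none of them vanishes.

In the system $V$ of Proposition~\ref{prop:roots} we have
\[\phi(v_f)|_{s=0}=n\sum_{b\equiv f}c_bx^{b/n},\qquad\text{hence}\qquad\mathbf w(\phi(v_{\beta_i}))=(0,\beta_i/n).\]
For $\rho$ coprime to $n$, choose an automorphism $\gamma$ of $\C$ with $\gamma(\zeta)=\zeta^\rho$. Then $\gamma(v_f)=v_{\rho f}$. So the image of $v_{\rho\beta_i}$ in $V^\gamma$ has the value $(0,\beta_i/n)$.

Let $f\ne0$, and take a representation $f\equiv\sum_{k=1}^l\rho_k\beta_{i_k}$ of least cost. Let $\gamma_k$ correspond to $\rho_k$, and put $V_f=V^{\gamma_1}\otimes\cdots\otimes V^{\gamma_l}$. In this system
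\[\phi(v_f)=n^{1-l}\sum_{f_1+\ldots+f_l=f}\phi_1(v_{f_1})\otimes\cdots\otimes\phi_l(v_{f_l}).\]
The nonzero terms are distinct members of an adapted basis. The term with $f_k=\rho_k\beta_{i_k}$ has the value $(0,\kappa(f)/n)$. Hence $\phi(v_f)\ne0$ and $\mathbf w(\phi(v_f))\le(0,\kappa(f)/n)$.

Now take the direct sum of the unit system and all the $V_f$. By Lemma~\ref{lem:operations} it is a $\lambda(z_0)(n-2)$--system. In it $\mathbf w(\phi(v_f))\le(0,\kappa(f)/n)$ for all $f$, including $f=0$, where $\kappa(0)=0$. In particular $\phi$ is injective. Since $w_{E_0}\ge0$, we get $o_{P_0}(\phi(v_f))\le\kappa(f)/n$, and so $\deg(M,o_{P_0})\le\Omega(z_0)$. By \eqref{eq:RH} and \eqref{eq:nu} we have $\nu\le\bar\nu$, and Proposition~\ref{prop:sum} gives the inequality. The last sentence follows from Lemma~\ref{lem:omega}(a).
\end{proof}

\begin{corollary}
If the deformation is $\delta$--constant and all $z_j$ are cuspidal, then
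\[\sum_{j=1}^m\bM(z_j)\le3h\,\bM(z_0)+12hn^2\log_2(2n).\]
If $n$ is prime, then $\sum\bM(z_j)\le\bM(z_0)+4n^2\log_2(2n)$.
\end{corollary}
\begin{proof}
The multiplicities satisfy $\sum(n_j-1)\le R=n-1$. Combine Theorem~\ref{thm:main}, for $\bar\nu=2n-2$, with \eqref{eq:MW} and Lemma~\ref{lem:omega}.
\end{proof}

\subsection{Semicontinuity of the entropy}
In this subsection $z_0$ may have any number of branches.

\begin{theorem}\label{thm:entropy}
Consider a deformation of genus $g$ of a reduced singularity $z_0$ of multiplicity $n$. For any singular points $z_1,\ldots,z_m$ of a nearby fiber,
\[\sum_{j=1}^m\En(z_j)\le\En(z_0)+n^2(n+g+m)\log_2n.\]
\end{theorem}
\begin{proof}
Let $V$ be the system of Proposition~\ref{prop:roots}, and let $X\in V$ be uniformly distributed on $y_1,\ldots,y_n$. Its law is invariant under monodromy. Write $\deg(X,o_P)$ for the second component of its degree with respect to $(w_E,o_P)$. The roots are already distinct at $s=0$, so the definitions give
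\begin{equation}\label{eq:ends}
n\deg(X,o_{P_0})=\En(z_0),\qquad n\deg(X,w_a)\ge\sum_{x(z_j)=a}\En(z_j).
\end{equation}

We first treat an edge of the tree. Take a basis $(b_k)$ adapted to both $(w_E,o_P)$ and $w_{E'}$, ordered by increasing $(w_E,o_P)$. Let $X_k$ be the coordinates of $X$, and put $H_k=H(X_k\mid X_1,\ldots,X_{k-1})$. By (S1),
\[\deg(X,w_E)+\deg(X,o_P)=\sum_k(w_E+o_P)(b_k)H_k\ge\sum_kw_{E'}(b_k)H_k.\]
For any set $S$ of indices we have $\sum_{k\in S}H_k\le H((X_k)_{k\in S})$, with equality for the set of all indices. Summation by parts, as in \eqref{eq:abel}, shows that the right hand side is at least $\deg(X,w_{E'})$. The same argument applies to the other inequalities of (S1). In the notation of (S1) we obtain
\begin{equation}\label{eq:edges}
\deg(X,o_P)+\deg(X,o_{P'})\ge0,\qquad\text{respectively}\qquad\deg(X,o_P)\ge\deg(X,w_a).
\end{equation}

Next consider a vertex $E\ne E_0$. By \eqref{eq:wronskian}, each $\gr_E^\alpha V$ has slope at most $(r_E-1)(n-2)/2$ for the filtrations $o_P$. Condition on the value of $X\bmod V^{\ge\alpha}$. Then $X\bmod V^{>\alpha}$ lies in a translate of $\gr_E^\alpha V$, and Proposition~\ref{prop:linear}(b) applies to it. Average over the conditioning and sum over $\alpha$. The average over the monodromy group can then be dropped, because the law of $X$ is invariant. This gives
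\begin{equation}\label{eq:vertices}
\sum_{P\in E}\deg(X,o_P)\le\tfrac12(r_E-1)(n-2)\log_2n.
\end{equation}

Sum \eqref{eq:vertices} over $E\neq E_0$, and use \eqref{eq:edges}, \eqref{eq:ends} and $\sum(r_E-1)=|\A|-1$. We get
\[\sum_{j=1}^m\En(z_j)\le\En(z_0)+\tfrac12n(n-2)(|\A|-1)\log_2n.\]
By \eqref{eq:RH}, $|\A|\le2n-2+2g+m$, and the theorem follows.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{The Christopher--Lynch problem and prime multiplicity}
We write $(p;q)\to z_1+\ldots+z_m$ if some singularity of type $(p;q)$ has a $\delta$--constant deformation whose nearby fibers contain singular points of the types $z_1,\ldots,z_m$. The weight of $(2;2k+1)$ is $k+\frac12$. Theorem~\ref{thm:main} and Lemma~\ref{lem:omega}(c) therefore give the following.

\begin{corollary}\label{cor:CL}
If $(p;q)\to(2;2k+1)$, then $k<c(p)q+12p^2\log_2(2p)$, where $c(p)<\frac52$.
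\end{corollary}

In the opposite direction, one classical Wronskian computation suffices.

\begin{proposition}\label{prop:exist}
Let $p<q$ be coprime, and let $z_1,\ldots,z_m$ be cuspidal types of multiplicities $n_j<p$. If $\sum(n_j-1)\le p-1$ and
\[\sum_{j=1}^mW(z_j)<\left(1-\frac1p\right)q-\binom{p-1}2,\]
then $(p;q)\to z_1+\ldots+z_m$.
\end{proposition}
\begin{proof}
Cover $\{1,\ldots,p\}$ by intervals with $n_1,\ldots,n_m,2,\ldots,2$ elements, consecutive ones sharing an endpoint. Take the cyclic permutation of each interval. Their product is a $p$--cycle. By the Riemann existence theorem they are the monodromies of a monic polynomial $x(t)$ of degree $p$ whose critical points have distinct values. Let $t_j$ be the critical point corresponding to $n_j$.

There are at least two intervals. Two transitive groups on sets of size at least two with exactly one common point generate a doubly transitive group on the union. So the monodromy group is doubly transitive, and its permutation representation modulo constants is irreducible.

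Write $x=x(t_j)+\tau_j^{n_j}$ near $t_j$. Consider the functionals sending a polynomial $y(t)$ to its coefficient of $\tau_j^b$, for $n_j\nmid b$ and $0<b\le\beta_{i(b)}$, the exponents being those of $z_j$. We claim that they are independent on polynomials of degree less than $q$.

Otherwise the residue theorem gives a nonzero rational form $\omega=O(t^{-q-1})\,dt$ whose polar parts are combinations of the corresponding forms $\tau_j^{-b-1}d\tau_j$. The trace of $\omega$ to the $x$--line has no poles, so it vanishes. Hence the branches of the algebraic function $\omega/dx$ span a space of dimension exactly $p-1$. We estimate the orders of its Wronskian with respect to $x$.
\begin{itemize}
\item At infinity the order is at least $(p-1)(1+q/p)+\binom{p-1}2$.
\item At $x(t_j)$ there is a basis of $p-n_j$ holomorphic functions and $n_j-1$ further eigenvectors of the monodromy. By \eqref{eq:levels}, the orders of the latter add up to at least $-W(z_j)-(n_j-1)$. Each is differentiated at most $p-2$ times, so the order of the Wronskian is at least $-W(z_j)-(n_j-1)(p-1)$.
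\item At each other critical value the same argument gives at least $-(p-1)$.
\end{itemize}
There are no other poles. Therefore $0\ge(1-\frac1p)q-\sum W(z_j)-\binom{p-1}2$, contrary to the assumption. This proves the claim.

We can now choose a monic $y(t)$ of degree $q$ such that the branch of $(x,y)$ at $t_j$ has type $z_j$ for each $j$. Let $N$ exceed $q$ and all the characteristic exponents of the $z_j$, and put
\[x_s(t)=s^px(t/s),\qquad y_s(t)=s^qy(t/s)+\prod_j(t-st_j)^N.\]
This is a deformation of a parametrization of type $(p;q)$, so it is $\delta$--constant. The last term does not change the types of the branches at $t=st_j$. For small $s\ne0$ it also ensures that $y_s(st')\ne y_s(st_j)$ whenever $x(t')=x(t_j)$ and $t'\ne t_j$. So no other branch passes through these singular points.
\end{proof}

Thus for fixed $p\ge3$ the largest $k$ in the Christopher--Lynch problem lies between $(1-1/p)q$ and $c(p)q$, up to bounded errors. For prime $p$ the two slopes agree.

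\begin{theorem}\label{thm:prime}
Let $p$ be prime, let $q>p$ be coprime to $p$, and let $z_1,\ldots,z_m$ be cuspidal types of multiplicities $n_j$. If $(p;q)\to z_1+\ldots+z_m$, then $\sum(n_j-1)\le p-1$ and
\[\sum W(z_j)\le\left(1-\tfrac1p\right)q+4p^2\log_2(2p).\]
Conversely, $(p;q)\to z_1+\ldots+z_m$ if $\sum(n_j-1)\le p-1$ and
\[\sum W(z_j)<\left(1-\tfrac1p\right)q-\tbinom{p-1}2.\]
\end{theorem}
\begin{proof}
The first part follows from \eqref{eq:RH}, Theorem~\ref{thm:main} and Lemma~\ref{lem:omega}(b). The second is Proposition~\ref{prop:exist}, unless $m=1$ and $n_1=p$. In that case $z_1=(p;q')$ with $q'<q$, and we use $(t^p,t^q+st^{q'})$.
\end{proof}

\subsection{Comparison with positively self--intersecting concordance}
We first show that $\Omega$ cannot be replaced by $W$ in Theorem~\ref{thm:main}.

\begin{example}\label{ex:four}
For every odd $q\ge5$ we have $(4;q)\to(2;q)+(2;q)$. To see this, put $t'=\sqrt{2-t^2}$ and
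\[x(t)=(t^2-1)^2,\qquad y(t)=\tfrac12\left((t+t')^q+(t-t')^q\right).\]
Then $y$ is an odd polynomial of degree $q$, with leading coefficient $\operatorname{Re}(1+\sqrt{-1})^q\ne0$. Near $t=1$ the involution $t\mapsto t'$ preserves $x$, and $y(t)-y(t')=(t-t')^q$. So the branch at $t=1$ has type $(2;q)$, and by symmetry so does the branch at $t=-1$. These are the only branches over $x=0$, and they pass through the distinct points $(0,\pm2^{q-1})$. The required deformation is $(s^4x(t/s),s^qy(t/s))$.

Here $\sum W(z_j)=q=\Omega(z_0)$, whereas $W(z_0)=\frac34q$. So the leading term of Theorem~\ref{thm:main} is sharp for $(4;q)$. For $q\ge13$ we also have $\sum\bM(z_j)=q-1>q+1-\lfloor q/4\rfloor=\bM(z_0)$.
\end{example}

A \emph{positively self--intersecting concordance} between two knots is a smoothly immersed annulus joining them in $S^3\times[0,1]$, whose only singularities are positive transverse double points. By \cite[Section 2.1]{BL}, a $\delta$--constant deformation yields one from the connected sum of the links of the nearby cusps to the link of the central cusp. Its number of double points is the difference of the genera of the two knots.

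\begin{theorem}\label{thm:conc}
Let $q>720$ be coprime to $10$. Then $(5;q)\to(4;q)$ and $(4;q)\to(2;q)+(2;q)$, but no singularity of type $(5;q)$ has a $\delta$--constant deformation with two points of type $(2;q)$. Nevertheless there is a positively self--intersecting concordance from $T(2,q)\,\#\,T(2,q)$ to $T(5,q)$ with $q-1$ double points, the number that such a deformation would give.
\end{theorem}
\begin{proof}
The first adjacency is given by $(t^5+st^4,t^q)$, and the second by Example~\ref{ex:four}. Stacking the two corresponding concordances gives the last statement. Suppose that the composite deformation existed. Theorem~\ref{thm:main}, with $n=5$, $\lambda=1$ and $\bar\nu=8$, would give $q\le\frac45q+144$, that is, $q\le720$.
\end{proof}

In particular, Theorem~\ref{thm:main} cannot be deduced from any obstruction to such concordances, whether it comes from $d$--invariants, from the $\Upsilon$ function or from signatures. Nor can it follow from the semicontinuity of the spectrum, which is a transitive condition on topological types.

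\subsection{An example with many branches}
The last example shows that Theorem~\ref{thm:entropy} is sharp up to its error term, and that no bounded factor works for the weight of a reducible central fiber. Sums of this kind are familiar in the theory of list recovery; see \cite{BCDZ} and the references there.

\begin{example}
Let $c_1,\ldots,c_d\in\C$ be linearly independent over $\Q$, let $r\ge1$, and put
\[F(x,y,s)=\prod_{I\subset\{1,\ldots,d\}}\Bigl(y-\sum_{l\in I}c_l(x-ls)^r\Bigr).\]
The central fiber has $n=2^d$ smooth branches with pairwise contact $r$. So $W(z_0)=(2^d-1)r$ and $\En(z_0)=d2^dr$. The nearby fibers have genus zero. Over each value $x=ls$ they have $2^{d-1}$ points at which exactly two branches meet, with contact $r$. For these $d2^{d-1}$ points,
\[\sum\En(z_j)=\En(z_0),\qquad\sum W(z_j)=d2^{d-1}r>\tfrac12W(z_0)\log_2n.\]
\end{example}

\end{document}
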